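\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notations}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\At{{\bf A}}
\newcommand\Bt{{\bf B}}
\newcommand\Ecal{{\mathcal E}}
\newcommand\Tr{{\mathrm{Tr}}}
\newcommand\vv{{\mathfrak v}}
\newcommand\mm{{\mathfrak m}}
\newcommand{\im}{\text{\rm Im}\,}
\newcommand{\re}{\text{\rm Re}\,}
\renewcommand{\i}{\text{\rm i}}

\begin{document}
\title[Trace class perturbations of joint spectra]{Joint spectra of commuting self-adjoint operators under trace class perturbations}
\author{Claude}
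\date{Autonomous unpublished manuscript}

\begin{abstract}
We match the joint eigenvalues of two commuting tuples of Hermitian $N\times N$ matrices at a total cost of order $\sqrt{\log N}$ times the trace norm of the perturbation. The bound comes from a dimension-free trace formula for arbitrary trace class perturbations of commuting tuples, whose spectral shift is square summable over dyadic scales.
\end{abstract}

\maketitle

\section{Introduction.}

Lidskii's theorem implies that the eigenvalues of Hermitian $N\times N$ matrices $A$ and $B$ satisfy
\begin{align}\label{Lid}
\min_\pi\sum_{i=1}^N|a_i-b_{\pi(i)}|\le\|B-A\|_1,
\end{align}
where $\pi$ runs over all permutations and $\|\cdot\|_1$ is the trace norm. The infinite-dimensional counterpart of \eqref{Lid} is Krein's formula \cite{Krein}
\begin{align}\label{Ktf}
\Tr\big(f(B)-f(A)\big)=\int_\R f'(\lambda)\xi(\lambda)\,d\lambda,\qquad \|\xi\|_{L^1}\le\|B-A\|_1.
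\end{align}
It is an old problem to extend \eqref{Lid}, with a constant independent of $N$, to normal matrices and, more generally, to commuting tuples. For normal matrices, such bounds hold in the Hilbert--Schmidt norm \cite{HW} and in the operator norm \cite{BDM}. In the trace norm, the constant $1$ already fails for unitary matrices (see \cite{Bh} for the history and \cite{Tang} for recent work).

Let $\At=(A_1,\ldots,A_n)$ and $\Bt=(B_1,\ldots,B_n)$ be tuples of commuting bounded self-adjoint operators. Put $V_l=B_l-A_l$ and $\vv=\sum_l\|V_l\|_1$. If the $V_l$ also commute with one another, then the segment from $\At$ to $\Bt$ consists of commuting tuples, and Skripka \cite[Theorem 3.9]{Sk} obtained an analog of \eqref{Ktf} with finite measures. Without this assumption, the closest earlier results are the following estimates of norms. Here $f_j$ is the $j$-th Littlewood--Paley piece of $f$.

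\begin{thm}\cite{APPS,NP}\label{NPthm}
For $f$ in the Besov class $B^1_{\infty,1}(\R^n)$,
\[\|f(\Bt)-f(\At)\|_1\le C_n\,\vv\sum_{j\in\Z}\|\nabla f_j\|_\infty.\]
\end{thm}

\begin{thm}\cite{CSZ}\label{CSZthm}
For a Lipschitz function $f$ on $\R^n$, the $k$-th singular value of $f(\Bt)-f(\At)$ is at most $C_n\,\vv\,\|\nabla f\|_\infty/k$.
\end{thm}

Each of these gives \eqref{Lid} for commuting tuples with the factor $C_n\log N$. We show that the trace obeys a better estimate than the trace norm. For arbitrary $V_1,\ldots,V_n$ in the trace class (see Theorem \ref{main}),
\[\big|\Tr\big(f(\Bt)-f(\At)\big)\big|\le C_n\,\vv\,\bigg(\|\nabla f\|_\infty+\Big(\sum_{j\in\Z}\|\nabla f_j\|_\infty^2\Big)^{1/2}\bigg).\]
The right-hand side is finite for some functions that are not operator Lipschitz (see Remark \ref{notOL}). The estimate yields (see Theorem \ref{trthm}) the trace formula
\begin{align}\label{introtf}
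\Tr\big(f(\Bt)-f(\At)\big)=\sum_{l=1}^n\int_{\R^n}\partial_lf\,d\mu_l+\sum_{j\in\Z}\sum_{l=1}^n\int_{\R^n}\partial_lf_j\,d\mu_{lj},
\end{align}
with finite measures $\mu_l$ and with $\sum_j\|\mu_{lj}\|^2<\infty$. Theorem \ref{NPthm} provides only $\sup_j\|\mu_{lj}\|<\infty$. For the joint eigenvalues of matrices we obtain (see Theorem \ref{match})
\begin{align}\label{intromatch}
\min_\pi\sum_{i=1}^N|a_i-b_{\pi(i)}|\le C_n\sqrt{\log N}\,\sum_{l=1}^n\|B_l-A_l\|_1.
\end{align}

These results fall short of a complete solution of the problem. We do not prove that the series in \eqref{introtf} can be omitted, which would remove the factor $\sqrt{\log N}$ from \eqref{intromatch}, and we do not claim that this factor is necessary.

Our starting point is the method of \cite{Sk}. There, cyclicity turns the trace of a first order term into the trace of $V_l$ against a bounded function. Second order terms are integrated against the measures $\Tr(E(\cdot)V_lE'(\cdot)V_m)$, which are finite by the Cauchy--Schwarz inequality, and spectral shift measures are then produced by duality. We apply this scheme separately at every dyadic scale (see Lemma \ref{trid}), which requires no path of commuting tuples. To add up the scales, we bound the contribution of each one by the decrease of a trace norm under smoothing, so that the bounds telescope (see Sections \ref{sec3} and \ref{sec4}). The action of $\R^n$ used for the smoothing is the one behind the transference arguments of \cite{CSZ}. Lemma \ref{overlap} was suggested by monotonicity formulas of geometric analysis, such as \cite{Hu}.

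\section{Preliminaries and notations.}

We denote by $S^p$ the Schatten ideals, by $\|\cdot\|$ the operator norm, and put $\langle X,Y\rangle=\Tr(X^*Y)$. Constants $C$ depend only on $n$. The following is assumed in the rest of the paper.

\begin{hyp}\label{hyp}
Each of $\At=(A_1,\ldots,A_n)$ and $\Bt=(B_1,\ldots,B_n)$ consists of pairwise commuting bounded self-adjoint operators on a separable Hilbert space, and $V_l=B_l-A_l\in S^1$, $1\le l\le n$.
\end{hyp}

\begin{notation}\label{not}
\begin{enumerate}[(i)]
\item $\vv=\sum_l\|V_l\|_1$ and $V_\theta=\sum_l\theta_lV_l$, for $\theta\in\R^n$.
\item For $s\in\R^n$, $t>0$, and $\gamma_t(s)=(4\pi t)^{-n/2}e^{-|s|^2/4t}$,
\[\alpha_s(X)=e^{\i s\cdot\Bt}Xe^{-\i s\cdot\At},\qquad U(s)=\alpha_s(I),\qquad P_tX=\int_{\R^n}\gamma_t(s)\alpha_s(X)\,ds.\]
\item $\Ecal_T$ is the space of functions $g(x)=\int e^{\i q\cdot x}\,d\mu(q)$ on $\R^n$, where $\mu$ is a finite complex measure supported in $\{|q|\le T\}$.
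\item Fix a real even $\varphi\in C_c^\infty(\R^n)$ with $\varphi(q)=1$ for $|q|\le1$ and $\varphi(q)=0$ for $|q|\ge2$. Let $\Sigma_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}q)$, and put
\[f_j=\Sigma_jf-\Sigma_{j-1}f,\qquad \epsilon_j=\|\nabla f_j\|_\infty,\qquad [f]=\Big(\sum_{j\in\Z}\epsilon_j^2\Big)^{1/2}.\]
\end{enumerate}
\end{notation}

If $f$ is a Schwartz function, then $f_j\in\Ecal_{2^{j+1}}$ and, by Bernstein's inequality, $\|f_j\|_\infty\le C2^{-j}\epsilon_j$.

The operators $P_t$ form a semigroup of contractions on $S^1$. Commutativity within each tuple gives $\partial_lU(s)=\i\alpha_s(V_l)$. Hence,
\begin{align}\label{Ubound}
U(s)-I=\i\int_0^1\alpha_{\tau s}(V_s)\,d\tau,\qquad \|U(s)-I\|_1\le\|V_s\|_1\le|s|\vv.
\end{align}
Since $U(s)$ is unitary, integration by parts gives
\begin{align}\label{Gbound}
\|P_tV_\theta\|\le\|\theta\cdot\nabla\gamma_t\|_{L^1}\le|\theta|\,t^{-1/2}.
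\end{align}
\medskip

\paragraph{\bf Double operator integrals.}
The maps $X\mapsto E_\Bt(\delta)XE_\At(\delta')$, built from the joint spectral measures, generate a spectral measure on $\R^n\times\R^n$ acting in $S^2$ (see \cite{BS}). We write $k\circ X$ for the integral of a bounded Borel function $k(x,y)$ applied to $X\in S^2$, and we abbreviate $\zeta=x-y$. Thus $\alpha_s(X)=e^{\i s\cdot\zeta}\circ X$ and $P_tX=e^{-t|\zeta|^2}\circ X$.

Let $\nu_{lm}$ be the finite measure defined by $\int k\,d\nu_{lm}=\langle V_l,k\circ V_m\rangle$. By \eqref{Gbound}, $P_tV_m\to0$ as $t\to\infty$, so $\nu_{lm}$ does not charge the diagonal $\{\zeta=0\}$. The operator $B_lV_m-V_mA_l$ is symmetric in $l$ and $m$, that is, $\zeta_l\circ V_m=\zeta_m\circ V_l$. Therefore $|\zeta|^2d\nu_{lm}=\zeta_l\zeta_m\sum_pd\nu_{pp}$, and the positive measure $d\mm=|\zeta|^{-2}\sum_pd\nu_{pp}$ on $\{\zeta\ne0\}$ satisfies
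\begin{align}\label{mdef}
\langle V_l,k\circ V_m\rangle=\int k\,\zeta_l\zeta_m\,d\mm,\qquad \int|\zeta|^2\,d\mm=\sum_l\|V_l\|_2^2\le\vv^2.
\end{align}
By \eqref{Ubound}, $U(s)-I=\frac{e^{\i s\cdot\zeta}-1}{s\cdot\zeta}\circ V_s$. So, in inner products, the operator $U(s)-I$ corresponds to the function $e^{\i s\cdot\zeta}-1$ in $L^2(\mm)$.

\begin{lemma}\label{trid}
\begin{enumerate}[(i)]
\item\label{tridi} For $p\in\R^n$ and a bounded continuous function $g$,
\[\Tr\big((U(p)-I-\i V_p)\,g(\At)\big)=\int(e^{\i p\cdot\zeta}-1-\i p\cdot\zeta)\,g(y)\,d\mm.\]
\item\label{tridii} Let $k(x,y)=\int e^{\i(p\cdot x+q\cdot y)}\,d\mu(p,q)$, where $\mu$ is a finite measure with compact support, and suppose that $k=O(|\zeta|^2)$. Then $k(\Bt,\At)=\int e^{\i p\cdot\Bt}e^{\i q\cdot\At}\,d\mu$ belongs to $S^1$ and $\Tr\,k(\Bt,\At)=\int k\,d\mm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cyclicity of the trace and \eqref{mdef} give
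\[\Tr\big((\alpha_s(V_p)-V_p)g(\At)\big)=\langle U(-s)-I,V_pg(\At)\rangle=\int(e^{\i s\cdot\zeta}-1)(p\cdot\zeta)g(y)\,d\mm.\]
Taking $s=\tau p$ and integrating as in \eqref{Ubound} proves \eqref{tridi}.

In \eqref{tridii}, put $r=p+q$. The assumption on $k$ means that $\int e^{\i r\cdot y}\,d\mu=0$ and $\int p\,e^{\i r\cdot y}\,d\mu=0$ for all $y$. Consequently,
\[k(\Bt,\At)=\int(U(p)-I-\i V_p)e^{\i r\cdot\At}\,d\mu,\qquad k=\int(e^{\i p\cdot\zeta}-1-\i p\cdot\zeta)e^{\i r\cdot y}\,d\mu,\]
and \eqref{tridi} applies.
\end{proof}

\paragraph{\bf Band limited kernels.}
Fix an even function $0\le\phi\in C_c^\infty(\R^n)$ supported in the unit ball, with $\int\phi=1$. Put $\phi_T(s)=T^{-n}\phi(s/T)$ and $\Phi_T(z)=\int\phi_T(s)e^{\i s\cdot z}\,ds$. For $g=\int e^{\i q\cdot x}\,d\mu(q)$ in $\Ecal_T$, define
\[K_g(y,s)=\int\phi_T(s-q)e^{\i q\cdot y}\,d\mu(q)=\frac1{(2\pi)^n}\int\Phi_T(z)e^{-\i s\cdot z}g(y+z)\,dz.\]
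Then $K_g(\cdot,s)\in\Ecal_T$, $K_g(\cdot,s)=0$ for $|s|>2T$, $|K_g|\le CT^{-n}\|g\|_\infty$, and
\begin{align}\label{Kg}
g(x)\Phi_T(\zeta)=\int K_g(y,s)e^{\i s\cdot\zeta}\,ds.
\end{align}

\begin{lemma}\label{comm}
Let $g\in\Ecal_T$, let $W$ and $Z$ be bounded operators, and put $\overline W=\int\phi_T(s)\alpha_s(W)\,ds$. Then
\begin{align}\label{commid}
g(\Bt)\overline W-\overline Wg(\At)=\int_{|s|\le2T}(\alpha_s(W)-Z)\,L(\At,s)\,ds,
\end{align}
where $|L|\le CT^{-n}\|g\|_\infty$. In particular,
\begin{align}\label{Bern}
\|g(\Bt)-g(\At)\|_1\le CT\|g\|_\infty\vv.
\end{align}
\end{lemma}

\begin{proof}
From $e^{\i q\cdot\Bt}\alpha_s(W)=\alpha_{s+q}(W)e^{\i q\cdot\At}$ we get $g(\Bt)\overline W=\int\alpha_s(W)K_g(\At,s)\,ds$. The function $L(y,s)=K_g(y,s)-\phi_T(s)g(y)$ has zero integral in $s$, which gives \eqref{commid}. For \eqref{Bern}, take $W=Z=I$ and note that $\|\overline W-I\|_1\le T\vv$ by \eqref{Ubound}.
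\end{proof}

We write $\|k\|_T\le c$ if $k$ has a representation
\begin{align}\label{class}
k(x,y)=\int\big(g_\omega(x)+h_\omega(y)\big)e^{\i s_\omega\cdot\zeta}\,d\sigma(\omega),\qquad\int(\|g_\omega\|_\infty+\|h_\omega\|_\infty)\,d\sigma\le c,
\end{align}
with a positive measure $\sigma$, $|s_\omega|\le T$, and $g_\omega,h_\omega\in\Ecal_T$. This property is preserved when $x$ and $y$ are interchanged. We call $k$ antisymmetric if $k(y,x)=-k(x,y)$. Let $\Theta$ be the set of nonzero vectors of the form $e_l\pm e_m$, $1\le l,m\le n$, where $e_1,\ldots,e_n$ is the standard basis.

\begin{lemma}\label{divide}
Let $k$ be antisymmetric, let $k=O(|\zeta|^2)$, and let \eqref{class} hold with a finite sum in place of the integral. Then $k=\sum_{\theta\in\Theta}(\theta\cdot\zeta)^2k^\theta$, where each $k^\theta$ is antisymmetric and $\|k^\theta\|_{3T}\le CT^2c$.
\end{lemma}

\begin{proof}
Let $R(w)=e^{\i w}-1-\i w=-w^2\int_0^1(1-\tau)e^{\i\tau w}\,d\tau$. Since $\phi$ is even, $1-\Phi_T(\zeta)=-\int\phi_T(s)R(s\cdot\zeta)\,ds$. By \eqref{Kg}, $k\Phi_T=\int K(y,s)e^{\i s\cdot\zeta}\,ds$, where $K(\cdot,s)\in\Ecal_T$, $K(\cdot,s)=0$ for $|s|>3T$, and $|K|\le CT^{-n}c$. The condition $k=O(|\zeta|^2)$ forces $\int K\,ds=0$ and $\int sK\,ds=0$. Therefore,
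\[k=\int\big(K(y,s)-\phi_T(s)k(x,y)\big)R(s\cdot\zeta)\,ds=\sum_{l,m}\zeta_l\zeta_mk^{lm},\]
with $\|k^{lm}\|_{3T}\le CT^2c$. We write $4\zeta_l\zeta_m=(\zeta_l+\zeta_m)^2-(\zeta_l-\zeta_m)^2$ and replace each resulting coefficient by its antisymmetric part.
\end{proof}

\paragraph{\bf Polar decompositions.}
Let $G\in S^1$ and $G=u|G|=|G^*|u$, where $u$ is a partial isometry or a unitary. Expanding the squares shows that, for every contraction $Z$,
\begin{align}\label{polar}
\max\Big\{\big\|(Z-u)|G|^{1/2}\big\|_2^2,\ \big\||G^*|^{1/2}(Z-u)\big\|_2^2\Big\}\le2\big(\|G\|_1-\re\Tr(Z^*G)\big).
\end{align}
We also need Ricard's estimate for the Mazur map $M(G)=u|G|^{1/2}$.

\begin{prop}\cite{Ri}\label{Mazur}
There is an absolute constant $C$ such that $\|M(G)-M(G')\|_2\le C\|G-G'\|_1^{1/2}$ for all $G,G'\in S^1$.
\end{prop}

By homogeneity, this is the same as the $\frac12$-H\"older continuity of $M$ on the unit ball.

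\section{Antisymmetric kernels.}\label{sec3}

If $\At=\Bt$ and $G\ge0$, then $\langle G,k\circ G\rangle=0$ for every antisymmetric $k$. In general, this pairing is small whenever smoothing nearly preserves the trace norm of $G$.

\begin{lemma}\label{anti}
Let $k$ be antisymmetric with $\|k\|_T\le c$. Let $G\in S^1$ and $\delta=\|G\|_1-\|P_{T^2}G\|_1$. Then
\[|\langle G,k\circ G\rangle|\le Cc\,\|G\|\,\big(\|G\|_1\,\delta\big)^{1/2}.\]
\end{lemma}

\begin{proof}
Write $G=u\rho$ with $\rho=|G|$, and put $\eta=(\|G\|\delta)^{1/2}$. Choose a contraction $W$ with $\Tr(W^*P_{T^2}G)=\|P_{T^2}G\|_1$. Since $\gamma_t$ is even,
\[\int\gamma_{T^2}(s)\big(\|G\|_1-\re\Tr(\alpha_s(W)^*G)\big)\,ds=\delta.\]
The integrand is nonnegative, and $\gamma_{T^2}(s)\ge C^{-1}T^{-n}$ for $|s|\le2T$. Hence \eqref{polar} and the Cauchy--Schwarz inequality give
\begin{align}\label{close}
T^{-n}\int_{|s|\le2T}\Big(\|(\alpha_s(W)-u)\rho\|_2+\|G^*(\alpha_s(W)-u)\|_2\Big)\,ds\le C\eta.
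\end{align}

Let $\overline W$ be as in Lemma \ref{comm}, and put $\beta_s(\rho)=e^{\i s\cdot\At}\rho e^{-\i s\cdot\At}$. For $|s|\le T$, \eqref{close} implies
\begin{align}\label{c1}
\|\alpha_s(G)-\overline W\beta_s(\rho)\|_2=\|(u-\alpha_{-s}(\overline W))\rho\|_2\le C\eta.
\end{align}
Since $G^*u=\rho$, it also implies $\|G^*\overline W-\rho\|_2\le C\eta$. Combining this with \eqref{commid} for $Z=u$ and with \eqref{close}, we obtain
\begin{align}\label{c2}
\|G^*g(\Bt)\overline W-\rho\,g(\At)\|_2\le C\|g\|_\infty\eta,\qquad g\in\Ecal_T.
\end{align}
It follows from \eqref{c1} and \eqref{c2} that, for $g,h\in\Ecal_T$ and $|s|\le T$,
\begin{align*}
\big|\Tr\big(G^*g(\Bt)\alpha_s(G)\big)-\Tr\big(\rho\,g(\At)\beta_s(\rho)\big)\big|&\le C\|g\|_\infty\|G\|_2\,\eta,\\
\big|\Tr\big(G^*\alpha_s(G)h(\At)\big)-\Tr\big(\rho\,\beta_s(\rho)h(\At)\big)\big|&\le C\|h\|_\infty\|G\|_2\,\eta.
\end{align*}
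Integrating these inequalities as in \eqref{class} gives
\[\Big|\langle G,k\circ G\rangle-\iint k(x,y)\,\Tr\big(\rho E_\At(dx)\rho E_\At(dy)\big)\Big|\le Cc\,\|G\|_2\,\eta.\]
The measure in the double integral is symmetric, so the integral vanishes. Finally, $\|G\|_2^2\le\|G\|\,\|G\|_1$.
\end{proof}

\begin{thm}\label{antithm}
There are numbers $\Delta_j\ge0$, $j\in\Z$, determined by $\At$ and $\Bt$, such that $\sum_j\Delta_j\le C\vv$ and
\[\Big|\int k\,d\mm\Big|\le Cc\,2^j(\vv\,\Delta_j)^{1/2}\]
for every $k$ satisfying the assumptions of Lemma \ref{divide} with $T=2^{j+1}$.
\end{thm}

\begin{proof}
The function $\Psi(t)=\sum_{\theta\in\Theta}\|P_tV_\theta\|_1$ is nonincreasing and bounded by $C\vv$. From
\[1=2\int_0^{T^2}|\zeta|^2e^{-2t|\zeta|^2}\,dt+e^{-2T^2|\zeta|^2},\]
Lemma \ref{divide}, and \eqref{mdef}, we derive
\[\int k\,d\mm=2\sum_{l=1}^n\int_0^{T^2}\langle P_tV_l,k\circ P_tV_l\rangle\,dt+\sum_{\theta\in\Theta}\langle P_{T^2}V_\theta,k^\theta\circ P_{T^2}V_\theta\rangle.\]
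We apply Lemma \ref{anti} to every term, with $3T$ in place of $T$. Note that $2e_l\in\Theta$. For $t\le T^2$ and $G=P_tV_l$ or $G=P_tV_\theta$, we have $\|G\|\le Ct^{-1/2}$ by \eqref{Gbound}, $\|G\|_1\le C\vv$, and
\[\|G\|_1-\|P_{9T^2}G\|_1\le\Psi(t)-\Psi(10T^2).\]
By monotonicity of $\Psi$, the bound for the sum over $\Theta$ is absorbed by the bound for the integral. Thus,
\[\Big|\int k\,d\mm\Big|\le Cc\,\vv^{1/2}\int_0^{T^2}\big(\Psi(t)-\Psi(10T^2)\big)^{1/2}\frac{dt}{\sqrt t}\le Cc\,T(\vv\,\Delta_j)^{1/2},\]
where
\[\Delta_j=\int_0^1\big(\Psi(4^{j+1}r^2)-\Psi(10\cdot4^{j+1})\big)\,dr.\]
For fixed $r$, no point lies in more than $1+\log_4(10/r^2)$ of the intervals $[4^{j+1}r^2,10\cdot4^{j+1}]$. Hence $\sum_j\Delta_j\le C\vv\int_0^1(1+\log_4(10/r^2))\,dr\le C\vv$.
\end{proof}

\section{Second order differences.}\label{sec4}

For $s\in\R^n$, consider the two adjacent increments
\[X=I-U(-s),\qquad Y=U(s)-I=\alpha_s(X).\]
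They are normal trace class operators of norm at most $2$. Write $X=uX_0^2$ and $Y=vY_0^2$, where $X_0=|X|^{1/2}$, $Y_0=|Y|^{1/2}$, and $u$, $v$ are unitaries commuting with $X_0$, $Y_0$, respectively. The overlap of the increments is
\[\omega(s)=\Tr(|X||Y|)=\|X_0Y_0\|_2^2.\]
The trivial bound $\omega(s)\le2\|V_s\|_1$ improves to summability over dyadic scales.

\begin{lemma}\label{overlap}
For every $s\in\R^n$, we have $\sum_{k\in\Z}2^{-k}\omega(2^ks)\le20\|V_s\|_1$.
\end{lemma}

\begin{proof}
Put $N_1(s)=\|U(s)-I\|_1$ and $N_2(s)=\|U(s)-I\|_2^2$. Since $X+Y=\alpha_{-s}(U(2s)-I)$,
\begin{align*}
\delta:=\|X\|_1+\|Y\|_1-\|X+Y\|_1&=2N_1(s)-N_1(2s),\\
2\,\re\langle X,Y\rangle&=N_2(2s)-2N_2(s).
\end{align*}
Choose a contraction $W$ with $\Tr(W^*(X+Y))=\|X+Y\|_1$. By \eqref{polar},
\[\|X_0(W-u)\|_2^2+\|(W-v)Y_0\|_2^2\le2\delta.\]
As $\|X_0\|,\|Y_0\|\le\sqrt2$, it follows that $\|X_0(v-u)Y_0\|_2^2\le8\delta$. Therefore,
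\[|\langle X,Y\rangle-\omega(s)|=\big|\Tr\big(Y_0X_0u^*\cdot X_0(v-u)Y_0\big)\big|\le(8\delta\,\omega(s))^{1/2}\le\tfrac12\omega(s)+4\delta,\]
so that
\[\omega(s)\le N_2(2s)-2N_2(s)+8\big(2N_1(s)-N_1(2s)\big).\]
Replace $s$ by $2^ks$ and divide by $2^k$. The right-hand side becomes $2(q_{k+1}-q_k)+16(p_k-p_{k+1})$, where $p_k=2^{-k}N_1(2^ks)$ and $q_k=2^{-k}N_2(2^ks)$. By \eqref{Ubound}, $0\le p_k\le\|V_s\|_1$ and $0\le q_k\le2\|V_s\|_1$. Summation over $k$ completes the proof.
\end{proof}

Let $\psi(w)=\sin w-\frac12\sin2w=\sin w\,(1-\cos w)$.

\begin{thm}\label{secondthm}
Let $F=\sum_jF_j$ be a finite sum of real-valued functions $F_j\in\Ecal_{2^{j+1}}$. Then, for every $s\in\R^n$,
\[\Big|\int\big(F(x)+F(y)\big)\psi(s\cdot\zeta)\,d\mm\Big|\le\|F\|_\infty\,\omega(s)+C\big(\vv\,\omega(s)\big)^{1/2}\sum_j2^{j/2}\|F_j\|_\infty.\]
\end{thm}

\begin{proof}
We have $\im\big(\overline{(1-e^{-\i w})}(e^{\i w}-1)\big)=2\psi(w)$. Hence, by \eqref{mdef}, the integral equals
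\[\tfrac12\im\langle X,F(\Bt)Y\rangle+\tfrac12\im\langle X,YF(\At)\rangle.\]
For a bounded self-adjoint operator $H$,
\[\langle X,HY\rangle=\Tr(Y_0X_0u^*\cdot X_0HY_0v),\qquad\langle X,YH\rangle=\Tr(Y_0HX_0\cdot u^*X_0Y_0v).\]
Both traces are bounded in modulus by $\omega(s)^{1/2}\|X_0HY_0\|_2$. Since $M(Y)=Y_0v$,
\[\|X_0HY_0\|_2=\|X_0HM(Y)\|_2\le\|H\|\,\omega(s)^{1/2}+\sqrt2\,\|[H,M(Y)]\|_2.\]
It remains to prove that
\begin{align}\label{cm}
\|[H,M(Y)]\|_2\le C\|g\|_\infty(T\vv)^{1/2}
\end{align}
whenever $H=g(\Bt)$ or $H=g(\At)$ with a real-valued $g\in\Ecal_T$.

We may assume that $\|g\|_\infty=1$. The identities
\begin{align*}
[g(\Bt),Y]&=e^{\i s\cdot\Bt}\,[g(\Bt)-g(\At),e^{-\i s\cdot\At}],\\
[g(\At),Y]&=[g(\At)-g(\Bt),e^{\i s\cdot\Bt}]\,e^{-\i s\cdot\At}
\end{align*}
and \eqref{Bern} give $\|[H,Y]\|_1\le CT\vv$. So the unitary $Z=e^{\i H}$ satisfies $\|ZYZ^*-Y\|_1\le\|[H,Y]\|_1\le CT\vv$. By Proposition \ref{Mazur},
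\[\|[Z,M(Y)]\|_2=\|M(ZYZ^*)-M(Y)\|_2\le C(T\vv)^{1/2}.\]
Finally, $|\lambda-\lambda'|\sin1\le|e^{\i\lambda}-e^{\i\lambda'}|$ for $\lambda,\lambda'\in[-1,1]$. The spectral theorem in $S^2$ then gives $\|[H,M(Y)]\|_2\sin1\le\|[Z,M(Y)]\|_2$, which proves \eqref{cm}.
\end{proof}

\section{The trace formula and joint eigenvalues.}

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}. For every Schwartz function $f$ on $\R^n$,
\begin{align}\label{mainest}
\big|\Tr\big(f(\Bt)-f(\At)\big)\big|\le C\,\vv\,\big(\|\nabla f\|_\infty+[f]\big).
\end{align}
\end{thm}

\begin{proof}
We may assume that $f$ is real-valued. By \eqref{Bern}, the series $\sum_j(f_j(\Bt)-f_j(\At))$ converges in $S^1$, and its sum is $f(\Bt)-f(\At)$. It therefore suffices to estimate $\sum_{|j|\le J}\Tr(f_j(\Bt)-f_j(\At))$ uniformly in $J$.

For a bounded continuous vector field $F=(F_1,\ldots,F_n)$, put
\[\Lambda_j(F)=\frac12\sum_{l=1}^n\Tr\Big(\big(F_l(\Bt)+F_l(\At)\big)\frac{U(2^je_l)-U(-2^je_l)}{2^{j+1}\i}\Big).\]
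By \eqref{Ubound}, $|\Lambda_j(F)|\le\vv\|F\|_\infty$. Consider the kernel
\[k_j(x,y)=f_j(x)-f_j(y)-\frac12\sum_{l=1}^n\big(\partial_lf_j(x)+\partial_lf_j(y)\big)\,2^{-j}\sin(2^j\zeta_l).\]
It is antisymmetric, it is $O(|\zeta|^2)$, and it is a finite sum of the form \eqref{class} with $T=2^{j+1}$ and $c\le C2^{-j}\epsilon_j$. Lemma \ref{trid}\eqref{tridii} and cyclicity of the trace give
\begin{align}\label{split}
\Tr\big(f_j(\Bt)-f_j(\At)\big)=\int k_j\,d\mm+\Lambda_j(\nabla f_j).
\end{align}
By Theorem \ref{antithm},
\begin{align}\label{part1}
\sum_j\Big|\int k_j\,d\mm\Big|\le C\sum_j\epsilon_j(\vv\,\Delta_j)^{1/2}\le C\vv\,[f].
\end{align}

To handle the second term in \eqref{split}, put
\[F^k=\sum_{j=-J}^k\nabla f_j=\nabla(\Sigma_kf-\Sigma_{-J-1}f),\]
so that $\|F^k\|_\infty\le C\|\nabla f\|_\infty$. Summation by parts gives
\begin{align}\label{abel}
\sum_{|j|\le J}\Lambda_j(\nabla f_j)=\Lambda_J(F^J)+\sum_{k=-J}^{J-1}(\Lambda_k-\Lambda_{k+1})(F^k).
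\end{align}
The first term on the right is at most $C\vv\|\nabla f\|_\infty$ in modulus. By Lemma \ref{trid}\eqref{tridii},
\[(\Lambda_k-\Lambda_{k+1})(F^k)=2^{-k-1}\sum_{l=1}^n\int\big(F^k_l(x)+F^k_l(y)\big)\psi(2^k\zeta_l)\,d\mm.\]
Let $w_k=2^{-k}\sum_l\omega(2^ke_l)$. By Theorem \ref{secondthm},
\[\big|(\Lambda_k-\Lambda_{k+1})(F^k)\big|\le C\|\nabla f\|_\infty w_k+C(\vv\,w_k)^{1/2}\sum_{j\le k}2^{(j-k)/2}\epsilon_j.\]
Lemma \ref{overlap} gives $\sum_kw_k\le20\vv$. By Young's inequality, the sequence $\big(\sum_{j\le k}2^{(j-k)/2}\epsilon_j\big)_{k\in\Z}$ has $\ell^2$ norm at most $C[f]$. Hence \eqref{abel} is bounded by $C\vv(\|\nabla f\|_\infty+[f])$. Together with \eqref{split} and \eqref{part1}, this proves \eqref{mainest}.
\end{proof}

\begin{thm}\label{trthm}
Assume Hypotheses \ref{hyp}. There exist finite measures $\mu_l$ and $\mu_{lj}$ on $\R^n$, $1\le l\le n$, $j\in\Z$, such that
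\[\|\mu_l\|+\Big(\sum_{j\in\Z}\|\mu_{lj}\|^2\Big)^{1/2}\le C\vv\]
and \eqref{introtf} holds for every Schwartz function $f$.
\end{thm}

\begin{proof}
The map $f\mapsto(\nabla f,(\nabla f_j)_{j\in\Z})$ embeds the Schwartz space into $C_0\oplus\ell^2(\Z;C_0)$, where $C_0=C_0(\R^n;\C^n)$. By Theorem \ref{main}, the functional $\Tr(f(\Bt)-f(\At))$ has norm at most $C\vv$ on the range of this map. Any Hahn--Banach extension of it is represented by measures with the required properties.
\end{proof}

\begin{cor}\label{dini}
Let $f\in C^1_c(\R^n)$, and suppose that the modulus of continuity $\varpi$ of $\nabla f$ satisfies $\int_0^1\varpi(t)^2\,\frac{dt}t<\infty$. Then
\[\lim_{J\to\infty}\Tr\big((\Sigma_Jf)(\Bt)-(\Sigma_Jf)(\At)\big)\]
exists and equals the right-hand side of \eqref{introtf}.
\end{cor}

\begin{proof}
We have $\epsilon_j\le C\varpi(2^{-j})$ and $\epsilon_j\le C2^{jn}\|\nabla f\|_{L^1}$, so $[f]<\infty$. The Schwartz functions $\Sigma_Jf$ satisfy $\|\nabla(f-\Sigma_Jf)\|_\infty+[f-\Sigma_Jf]\to0$, and Theorem \ref{trthm} applies.
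\end{proof}

\begin{remark}\label{notOL}
Finiteness of $\|\nabla f\|_\infty+[f]$ does not imply that $f$ is operator Lipschitz. Let $n=1$ and $f'(x)=\im\prod_{j\ge1}\big(1+\i j^{-1}\cos4^jx\big)$. The partial products are uniformly bounded. Their $j$-th increment is $O(1/j)$ and has spectrum in $\frac234^j\le|q|\le\frac434^j$, so $[f]<\infty$. The Fourier coefficient of $f'$ at $4^j$ is $1/(2j)$. Hence the periodic function $f$ is not in $B^1_{1,1}$, and by \cite{Pe} it is not operator Lipschitz.
\end{remark}

\begin{thm}\label{match}
Let $\At$ and $\Bt$ be $n$-tuples of commuting Hermitian $N\times N$ matrices, $N\ge2$, with joint eigenvalues $a_1,\ldots,a_N$ and $b_1,\ldots,b_N$ in $\R^n$, counted with multiplicity. Then \eqref{intromatch} holds. In particular, for normal matrices $A$ and $B$,
\[\min_\pi\sum_{i=1}^N|a_i-b_{\pi(i)}|\le C\sqrt{\log N}\,\|B-A\|_1,\]
where $C$ is an absolute constant.
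\end{thm}

\begin{proof}
By Birkhoff's theorem and the Kantorovich--Rubinstein duality, the left-hand side of \eqref{intromatch} is the supremum of $\Tr(f(\Bt)-f(\At))$ over real-valued $1$-Lipschitz functions $f$. We may take $f$ compactly supported and assume that $\vv>0$. Choose $j_0\in\Z$ with $2^{j_0}\le1/\vv<2^{j_0+1}$, put $j_1=j_0+\lceil\log_2N\rceil$, and decompose
\[f=g+h+r,\qquad g=\Sigma_{j_0}f,\quad h=\Sigma_{j_1}f-\Sigma_{j_0}f,\quad r=f-\Sigma_{j_1}f.\]

Since $\|r\|_\infty\le C2^{-j_1}\le C\vv/N$, the function $r$ contributes at most $C\vv$ to the trace.

The function $h$ is a Schwartz function with $\|\nabla h\|_\infty\le C$ and $[h]^2\le C\log N$. By Theorem \ref{main}, it contributes at most $C\vv\sqrt{\log N}$.

For $g$, we apply Lemma \ref{trid}\eqref{tridi} to the function $e^{\i p\cdot y}$ and integrate in $p$ against the Fourier transform of $g$. This gives
\[\Tr\big(g(\Bt)-g(\At)\big)=\sum_{l=1}^n\Tr\big(V_l\,\partial_lg(\At)\big)+\int\big(g(x)-g(y)-\nabla g(y)\cdot\zeta\big)\,d\mm.\]
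We have $\|\nabla g\|_\infty\le C$ and $\|\nabla^2g\|_\infty\le C2^{j_0}$. By \eqref{mdef}, the right-hand side is at most $C\vv+C2^{j_0}\vv^2\le C\vv$ in modulus. This proves \eqref{intromatch}.

The statement for normal matrices follows by taking $n=2$ and passing to real and imaginary parts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPS} A. B. Aleksandrov, V. V. Peller, D. S. Potapov, F. A. Sukochev, {\it Functions of normal operators under perturbations}, Adv. Math. {\bf 226} (2011), 5216--5251.

\bibitem{Bh} R. Bhatia, {\it Perturbation bounds for matrix eigenvalues}, Classics in Applied Mathematics, vol. 53, SIAM, Philadelphia, 2007.

\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh, {\it Perturbation of spectral subspaces and solution of linear operator equations}, Linear Algebra Appl. {\bf 52/53} (1983), 45--67.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, {\it Double operator integrals in a Hilbert space}, Integral Equations Operator Theory {\bf 47} (2003), 131--168.

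\bibitem{CSZ} M. Caspers, F. Sukochev, D. Zanin, {\it Weak type operator Lipschitz and commutator estimates for commuting tuples}, Ann. Inst. Fourier {\bf 68} (2018), 1643--1669.

\bibitem{HW} A. J. Hoffman, H. W. Wielandt, {\it The variation of the spectrum of a normal matrix}, Duke Math. J. {\bf 20} (1953), 37--39.

\bibitem{Hu} G. Huisken, {\it Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. {\bf 31} (1990), 285--299.

\bibitem{Krein} M. G. Krein, {\it On a trace formula in perturbation theory}, Mat. Sbornik {\bf 33} (1953), 597--626.

\bibitem{NP} F. L. Nazarov, V. V. Peller, {\it Functions of $n$-tuples of commuting self-adjoint operators}, J. Funct. Anal. {\bf 266} (2014), 5398--5428.

\bibitem{Pe} V. V. Peller, {\it Hankel operators in the theory of perturbations of unitary and self-adjoint operators}, Funct. Anal. Appl. {\bf 19} (1985), 111--123.

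\bibitem{Ri} \'E. Ricard, {\it H\"older estimates for the noncommutative Mazur maps}, Arch. Math. {\bf 104} (2015), 37--45.

\bibitem{Sk} A. Skripka, {\it Trace formulas for tuples of commuting contractions}, arXiv preprint, 2013.

\bibitem{Tang} Q. Tang, {\it A truncated singular-value bound for spectral variation of normal matrices}, arXiv:2609.09177.

\end{thebibliography}

\end{document}
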